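\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cyc}{\sum_{\rm cyc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Biderivations and vector fields on the line]{Biderivations of Lie algebras and vector fields on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Mathematics Subject Classification}. 17B40, 17B01, 17B66.}
\keywords{Lie algebra, biderivation, centroid, Wronskian, differential operator.}

\begin{abstract}
Let $L$ be a Lie algebra over a field of characteristic $0$, and let $M$ be an $L$-module in which $[L,L]$ annihilates no nonzero element. We prove that every biderivation $L\times L\to M$ can be written uniquely as $\gamma([x,y])+\psi(\hat x\hat y)$, where $\gamma,\psi$ are module homomorphisms and $x\mapsto\hat x\partial$ is the universal representation of $L$ by vector fields on a line. This removes both skew-symmetry and perfectness from a theorem of Bre\v sar and Zhao. Skew-symmetric biderivations of arbitrary Lie algebras are described in every characteristic other than $2$. Examples show that the first result fails in every characteristic $p\ge5$, and also if $[L,L]$ is replaced by $L$ in its hypothesis.
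\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a module over a Lie algebra $L$, the ground field $F$ having characteristic different from $2$. A bilinear map $\delta:L\times L\to M$ is a \emph{biderivation} if it is a derivation in each argument:
\begin{align*}
\delta([x,y],z)&=x\cdot\delta(y,z)-y\cdot\delta(x,z),\\
\delta(z,[x,y])&=x\cdot\delta(z,y)-y\cdot\delta(z,x).
\end{align*}
Its symmetric and skew-symmetric parts are again biderivations. We put $L'=[L,L]$ and $\Cent(M)=\Hom_L(L,M)$, and for $X\subset L$ we write $Z_M(X)$ for the set of elements of $M$ annihilated by $X$.

Bre\v sar and Zhao \cite[Theorem 2.3]{BZ} proved that if $L$ is perfect and $Z_M(L)=\{0\}$, then the skew-symmetric biderivations are the maps $\gamma([x,y])$ with $\gamma\in\Cent(M)$. They also found nonzero symmetric biderivations from $\mathfrak{sl}_2$ to some infinite dimensional modules. Later work on the symmetric case consists mostly of vanishing theorems. These cover the adjoint modules of classical simple Lie algebras and of Witt algebras \cite{CYZ} and, in characteristic $0$, finite dimensional modules over finite dimensional semisimple \cite{LLZ} and perfect \cite{BBO} Lie algebras. The biderivations from the Virasoro algebra to its density modules were computed in \cite{DGL}. Our aim is to describe all biderivations, for an arbitrary $L$.

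The description uses the following construction. A \emph{differential algebra} is a commutative associative unital algebra $A$ with a derivation $a\mapsto a'$. It is a Lie algebra under $[a,b]=ab'-a'b$. Let $A[\partial]$ be the ring of formal differential operators $\sum a_i\partial^i$, in which $\partial a=a\partial+a'$. A Lie homomorphism $\rho:L\to A$ makes $A[\partial]$ an $L$-module via $x\cdot D=\rho(x)\partial D$. Since
$$a\partial\,bc-b\partial\,ac=[a,b]c\quad\mbox{in }A[\partial],$$
the map $(x,y)\mapsto\rho(x)\rho(y)$ is a symmetric biderivation. (The same products give commutative $2$-cocycles in \cite{DZ}.) Let $W_\rho(L)$ be the submodule generated by its values. There is a universal $\rho$, which we denote by $x\mapsto\hat x$. Its target is the differential algebra $R(L)$ generated by symbols $\hat x$, subject to the relations making $x\mapsto\hat x$ a Lie homomorphism; this is the Wronskian envelope construction of \cite{P}. For this $\rho$ we write $W(L)$ for $W_\rho(L)$, and $\hat L$ for the image of $L$.

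Section 2 deals with the skew-symmetric part. Theorem \ref{skew} describes it for every $L$, assuming only that $Z_M(L)=\{0\}$.

Section 3 contains the main result, Theorem \ref{main}: if ${\rm char}(F)=0$ and $Z_M(L')=\{0\}$, then the biderivations $L\times L\to M$ are exactly the maps
$$\delta(x,y)=\gamma([x,y])+\psi(\hat x\hat y),$$
where $\gamma\in\Hom_L(L',M)$ and $\psi\in\Hom_L(W(L),M)$. For perfect $L$, the hypothesis on $M$ is that of \cite{BZ}. In that case one need not compute $R(L)$, since any embedding of $\hat L$ in a differential algebra serves equally well (Theorem \ref{perfect}). For modules subject to no condition at all, Theorem \ref{free} gives a description in terms of a presentation of $L$. Examples \ref{exZ} and \ref{exp} show that neither hypothesis of the main result can be omitted.

One tool is the quadratic algebra which Dotsenko, Petukhov, Wang and Zhang \cite{DPWZ} call the integrability algebra. For a free Lie algebra, they show that its nilradical consists of the Lie identities of vector fields on the line. Lemma \ref{P} is essentially that result, and we claim no novelty for it; a direct proof is included for completeness. The passage from free Lie algebras to their quotients rests on a cancellation principle, Lemma \ref{cancel}.

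\section{Skew-symmetric biderivations}

Let $S$ be the symmetric algebra of $L/L'$, so that $S$-modules are the same as $L$-modules annihilated by $L'$. Let $\Omega$ be the $S$-module generated by symbols $dx$, linear in $x\in L$, subject to $d[x,y]=x\cdot dy-y\cdot dx$, and let $\Omega^n=\bigwedge^n_S\Omega$. Then
$$\beta(x,y)=\big([x,y],\,dx\wedge dy\big)\in L'\oplus\Omega^2$$
is a skew-symmetric biderivation. Denote the linear span of its values by $E(L)$. If $L$ is perfect, then $\Omega=0$ and $E(L)=L$.

We use two facts from \cite[Lemma 2.1 and (2.2)]{BZ}. For all $L$ and $M$, a skew-symmetric biderivation $\delta:L\times L\to M$ satisfies
\begin{gather}
u\cdot\delta(x,y)-\delta(u,[x,y])\in Z_M(L'),\label{bz1}\\
[x,y]\cdot\delta(z,w)+[z,w]\cdot\delta(x,y)=0.\label{bz2}
\end{gather}

\begin{lemma}\label{Phi}
For every skew-symmetric biderivation $\delta:L\times L\to M$ there is an $S$-linear map $\Phi:\Omega^3\to Z_M(L')$ such that
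\begin{align*}
\Phi(du\wedge dx\wedge dy)&=u\cdot\delta(x,y)-\delta(u,[x,y])\\
&=\cyc u\cdot\delta(x,y)=\frac12\cyc\delta([x,y],u).
\end{align*}
\end{lemma}

\begin{proof}
The last two equalities follow from $\delta([x,y],u)=x\cdot\delta(y,u)+y\cdot\delta(u,x)$. The first of the three expressions is a derivation in $u$, and the second is alternating. Their common value is thus an alternating map which is a derivation in each argument. By \eqref{bz1} it lies in the $S$-module $Z_M(L')$, so it factors through $\Omega^3$.
\end{proof}

The lemma expresses $u\cdot\delta(x,y)$ as a linear combination of values of $\delta$, by a formula independent of $\delta$. Hence $E(L)$ is an $L$-module, and any linear map $\gamma:E(L)\to M$ with $\gamma\beta=\delta$ is a module homomorphism.

\begin{theorem}\label{skew}
Let $L$ be a Lie algebra and $M$ an $L$-module. Assume that $Z_M(L)=\{0\}$ or that $L$ is free. Then every skew-symmetric biderivation $\delta:L\times L\to M$ equals $\gamma\beta$ for a unique $\gamma\in\Hom_L(E(L),M)$.
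\end{theorem}

\begin{proof}
View $\beta$ and $\delta$ as linear maps on $\bigwedge^2L$. We must show that $\beta(\xi)=0$ implies $\delta(\xi)=0$. If $\xi=\sum x_i\wedge y_i$ and $\beta(\xi)=0$, then
$$u\cdot\delta(\xi)=\delta\Big(u,\sum[x_i,y_i]\Big)+\Phi\Big(du\wedge\sum dx_i\wedge dy_i\Big)=0$$
for all $u\in L$. This settles the case $Z_M(L)=\{0\}$.

Let $L$ be free on $X$. Then $S=F[X]$ and $\Omega$ is free on $dX$. So the Koszul complex $(\Omega^\bullet,\iota)$, where $\iota(dx)=x+L'$, is exact in positive degrees. As $H_2(L,F)=0$, we can write $\xi=\sum_k\cyc[a_k,b_k]\wedge c_k$. Put $\eta=\sum_kda_k\wedge db_k\wedge dc_k$. Lemma \ref{Phi} gives $\delta(\xi)=2\Phi(\eta)$. For the biderivation $dx\wedge dy$, the map provided by the lemma is $\iota$, so $\beta(\xi)=0$ yields $\iota(\eta)=0$. Thus $\eta\in\iota(\Omega^4)$. Finally,
$$\Phi\iota(dx\wedge dy\wedge dz\wedge dw)=\cyc\big([x,y]\cdot\delta(z,w)+[z,w]\cdot\delta(x,y)\big),$$
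where $y,z,w$ are permuted, and this is $0$ by \eqref{bz2}.
\end{proof}

The kernel of the projection $E(L)\to L'$ is annihilated by $L'$. This gives the following.

\begin{corollary}\label{skewc}
If $Z_M(L')=\{0\}$, then every skew-symmetric biderivation $L\times L\to M$ equals $\gamma([x,y])$ for a unique $\gamma\in\Hom_L(L',M)$.
\end{corollary}

\begin{example}
The second component of $\beta$ is needed in general. Let $L$ have the basis $h,x,y$ with $[h,x]=x$, $[h,y]=y$, $[x,y]=0$, and let $M=Fm$ with $h\cdot m=m$ and $L'\cdot m=0$. Then $Z_M(L)=\{0\}$, and $\delta(x,y)=m$, $\delta(h,L)=0$ defines a skew-symmetric biderivation which does not factor through the bracket. \qed
\end{example}

\section{Arbitrary biderivations}

Until Example \ref{exp} we assume that ${\rm char}(F)=0$.

The integrability algebra $P(L)=\bigoplus_mP_m(L)$ is the quotient of the symmetric algebra of $L$ by the relations
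\begin{equation}\label{c}
[x,y]z+[y,z]x+[z,x]y=0.
\end{equation}
The maps $\ad x$ extend to derivations of $P(L)$. Since \eqref{c} holds in every differential algebra, there is an algebra homomorphism $P(L)\to R(L)$, $a\mapsto\hat a$. We write $s(x,y,z)$ for the left side of \eqref{c} computed in the enveloping algebra $U(L)$, and $q(v)$ for the adjoint action of $q\in U(L)$ on $v\in L$.

Below, $\cF$ always denotes a free Lie algebra. Then $R(\cF)$ is the polynomial algebra in the free generators and their derivatives.

\begin{lemma}[cf.\ \cite{DPWZ}]\label{P}
The map $P_m(\cF)\to R(\cF)$ is injective for $m\ge2$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We derive three identities in $P_2(\cF)$, using \eqref{c} in the form
\begin{equation}\label{swap}
x[y,v]-y[x,v]=-[x,y]v.
\end{equation}
Let $s=s(x,y,z)$ and $\sum_ia_i\otimes b_i=\frac12\cyc([x,y]\otimes z+z\otimes[x,y])$. This tensor is symmetric, and $\sum a_ib_i$ equals $s$ in $U(\cF)$ and $0$ in $P_2(\cF)$. Applying $\ad v$ to the latter relation gives
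\begin{equation}\label{i1}
\sum a_i[b_i,v]=0.
\end{equation}
By \eqref{swap}, $\sum a_i[v,[b_i,w]]=v\,s(w)-\sum[a_i,v][b_i,w]$. Interchange $v$ and $w$ and subtract. The left side becomes $\sum a_i[b_i,[v,w]]=0$, so
\begin{equation}\label{i2}
v\,s(w)=w\,s(v).
\end{equation}
This holds for all $s$ in the span $\mathcal S$ of the elements $s(x,y,z)$, and $[\cF,\mathcal S]\subset\mathcal S$. Hence $H(u,v,w)=[u,s](v)\,w$ is symmetric in $v,w$. Using this, \eqref{swap} and \eqref{i2}, we get
\begin{align*}
H(u,v,w)-H(v,w,u)&=v[u,s(w)]-u[v,s(w)]+v\,s([w,u])+u\,s([v,w])\\
&=\cyc[u,v]\,s(w).
\end{align*}
The left side has cyclic sum $0$, while the right side is invariant under cyclic permutations. So both vanish. The equality $H(u,v,w)=H(v,u,w)$ reads
\begin{equation}\label{i3}
(su)(v)\,w=\big([u,s](v)+[s(u),v]\big)w\qquad(s\in\mathcal S).
\end{equation}

{\bf Step 2.} Let $a\in P_m(\cF)$ and $\hat a=0$. By linearization we may assume that $a$ is multilinear in $n$ free generators, and all expressions for $a$ below are taken multilinear. We prove $a=0$ by induction on $n$, for all $m\ge2$ at once. The case $n\le2$ is clear, so let $n\ge3$.

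Fix one of the generators, $z$. Let $E_k$ be spanned by the products
$$p_1\cdots p_{m-1}\,[y_1,[y_2,\dots[y_i,z]\dots]],\qquad i\le k,$$
where the $p$'s and $y$'s are Lie elements in the other generators; put $E_{-1}=0$. By \eqref{swap} and the Jacobi identity, such a product with $i=k$ is symmetric modulo $E_{k-1}$ in all the $p$'s and $y$'s together. The resulting map on the symmetric power respects \eqref{c}: this is obvious for $m\ge3$, and follows from \eqref{i1} for $m=2$. So if $a\in E_k$, its class modulo $E_{k-1}$ is the image of some $b\in P_{m-1+k}$ in $n-1$ generators. The coefficient of $\hat z^{(k)}$ in $\hat a$ is $\hat b$, so $\hat b=0$. If $m-1+k\ge2$, induction gives $b=0$ and $a\in E_{k-1}$. Thus $a=0$ if $m\ge3$, and $a\in E_0$ if $m=2$.

{\bf Step 3.} Let $m=2$ and let $y\ne z$ be another of the generators. By Step 2, $a=q(y)z$ with $q\in U(\mathcal G)$, where $\mathcal G$ is generated by the remaining $n-2$ generators. Choose $q$ of least filtration degree $k$. The image in $R(\cF)$ of its leading term is the coefficient of $\hat y^{(k)}\hat z$ in $\hat a$, which is $0$. If $k\ge2$, induction shows that, up to lower terms, $q$ is a sum of elements $su_1\cdots u_{k-2}$ with $s\in\mathcal S\cap U(\mathcal G)$ and $u_i\in\mathcal G$. For $k\ge3$, \eqref{i3} would then allow us to lower $k$.

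Hence $q=s+x$ with $s\in\mathcal S\cap U(\mathcal G)$ and $x\in\mathcal G$. By \eqref{i2}, $a=y\,s(z)+[x,y]z$. The coefficient of $\hat y'\hat z$ gives $\hat x=0$, so $xz=0$ by induction. Substituting $[y,z]$ for $z$ gives $x[y,z]=0$, and applying $\ad y$ to $xz=0$ now yields $[x,y]z=0$. So $a=y\,s(z)$, which is symmetric in $y,z$ by \eqref{i2}.

As $y,z$ were arbitrary, $a$ is symmetric in all generators. But $a=bz$ for a multilinear Lie element $b$ of degree $n-1\ge2$, and the symmetrization of such a $b$ is $0$. Therefore $a=0$.
\end{proof}

\begin{theorem}\label{free}
Let $L=\cF/\cI$ and let $M$ be any $L$-module. The biderivations $L\times L\to M$ are exactly the maps
$$\delta(x+\cI,y+\cI)=\gamma(\beta(x,y))+\psi(\hat x\hat y),$$
where $\gamma:E(\cF)\to M$ and $\psi:W(\cF)\to M$ are $\cF$-module homomorphisms such that $\gamma(\beta(r,y))=\psi(\hat r\hat y)=0$ for all $r\in\cI$, $y\in\cF$.
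\end{theorem}

\begin{proof}
By lifting $\delta$ we may assume that $L=\cF$, and by Theorem \ref{skew} that $\delta$ is symmetric. Let $B$ be the $\cF$-module generated by symbols $\langle x,y\rangle$, subject to the relations making $\langle\,,\rangle$ a symmetric biderivation. It suffices to show that the surjection $B\to W(\cF)$, $\langle x,y\rangle\mapsto\hat x\hat y$, is injective.

Let $B_k$ be spanned by the elements $x_1\cdots x_i\cdot\langle y,z\rangle$ with $i\le k$. The relation $x\cdot\langle y,z\rangle-y\cdot\langle x,z\rangle=\langle[x,y],z\rangle$ shows that $x_1\cdots x_k\cdot\langle y,z\rangle$ is symmetric in all its arguments modulo $B_{k-1}$, and also that $\cyc\langle[x,y],z\rangle=0$. So $P_{k+2}(\cF)$ maps onto $B_k/B_{k-1}$. Passing to $W(\cF)$ and taking the coefficient of $\partial^k$ gives a map $B_k/B_{k-1}\to R(\cF)$. The composite is injective by Lemma \ref{P}, hence so is the second map. Thus no element of $B_k\setminus B_{k-1}$ is sent to $0$.
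\end{proof}

To eliminate the presentation, we need some operators in $R(L)[\partial]$. From now on we usually omit hats in formulas in this ring. Put
$$\ell_j(x)=x\partial-jx'\qquad(x\in L,\ j\ge0).$$
Each $\ell_j$ extends to an algebra homomorphism $U(L)\to R(L)[\partial]$; products inside $\ell_j(\,)$ are taken in $U(L)$. For $x,y,z\in L$ and $w=[y,z]$, let
\begin{align*}
\omega(x,y,z)&=x(y'z''-y''z')-x'w'+x''w,\\
Q_j(y,z)&=w\partial^2-(2j-1)w'\partial+j(j-1)w''+j^2(y'z''-y''z').
\end{align*}
Thus $\omega$ is the Wronskian determinant. Its relation \eqref{o2} to $s$ is classical.

\begin{lemma}\label{ops}
With $w=[y,z]$, $s=s(x,y,z)$ and $\omega=\omega(x,y,z)$, we have
\begin{align}
\ell_{j+1}(x)\,y&=y\,\ell_j(x)+[x,y],\label{o1}\\
\ell_j(s)&=-j(j+1)\omega,\label{o2}\\
x\,Q_j(y,z)&=\ell_j\big(wx-(j-1)[x,w]\big)+j^2\omega,\label{o3}\\
Q_{j+1}(y,z)\,x&=\ell_j\big(wx-(j+1)[x,w]\big)+(j+1)^2\omega.\label{o4}
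\end{align}
Moreover, for $u\in L$,
\begin{equation}\label{o5}
\begin{gathered}
\omega u=-\tfrac12s(u),\\
[u\partial,\omega]=\omega([u,x],y,z)+\omega(x,[u,y],z)+\omega(x,y,[u,z]).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{o1} is immediate. For \eqref{o3} and \eqref{o4}, compare coefficients using
\begin{align*}
\ell_j(wx)&=wx\partial^2+\big((1-j)wx'-jw'x\big)\partial-jwx''+j^2w'x',\\
\ell_j([x,w])&=(xw'-x'w)\partial-j(xw''-x''w).
\end{align*}
The cyclic sums of $wx$, $wx'$, $w'x$, $wx''$, $w'x'$ over $x,y,z$ are $0,0,0,\omega,-\omega$, which gives \eqref{o2}. In particular $\omega=-\frac12\ell_1(s)$. Evaluating this operator at $u$, and taking its commutator with $\ell_1(u)$, we obtain \eqref{o5}.
\end{proof}

Let $W_0=W(L)$ and $W_{j+1}=\hat LW_j$, products of subspaces denoting linear spans. By \eqref{o1}, $W_j$ is an $L$-module under left multiplication by $\ell_j(x)$. The space $W_0$ is spanned by the elements
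\begin{equation}\label{span}
(u_1\partial)\cdots(u_k\partial)\,v_1v_2,\qquad u_i,v_i\in L.
\end{equation}
So \eqref{o5} and induction on $k$ show that every $\omega(x,y,z)$ maps $W_0$, and hence each $W_j$, into itself. By \eqref{o4}, $Q_{j+1}(y,z)W_{j+1}\subset W_j$.

Given a submodule $K$ of $W(L)$, put $K_0=K$, and let $K_{j+1}$ be the largest submodule of $W_{j+1}$ which all $Q_{j+1}(y,z)$ map into $K_j$.

\begin{lemma}\label{cancel}
Suppose that $Z_{W(L)/K}(L')=\{0\}$. If $D\in W(L)$ and there is $n$ such that $x^nD\in K_n$ for all $x\in L$, then $D\in K$.
\end{lemma}

\begin{proof}
By \eqref{o1}, $V_j=\{G\in W_j\mid\hat LG\subset K_{j+1}\}$ is a submodule of $W_j$. Consider the statements
$$({\rm a}_j)\quad Z_{W_j/K_j}(L')=\{0\},\qquad\qquad({\rm b}_j)\quad V_j\subset K_j.$$

Assume $({\rm a}_j)$. The operator \eqref{o4} maps $V_j$ into $K_j$. Hence so does its cyclic sum over $x,y,z$, which is $(j+1)(2j+3)\omega$ by \eqref{o2}. Consequently $wx-(j+1)[x,w]$ annihilates the module $\bar V=(V_j+K_j)/K_j$ for all $x\in L$ and $w\in L'$. If also $x\in L'$, interchanging $x,w$ and subtracting shows that $(2j+3)[x,w]$ annihilates $\bar V$, and then so does $wx$. Thus $L'\cdot(L'\cdot\bar V)=0$, and $({\rm a}_j)$ gives $\bar V=0$. This is $({\rm b}_j)$.

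Assume $({\rm b}_j)$, and let $Y$ be the submodule of all $G\in W_{j+1}$ with $L'\cdot G\subset K_{j+1}$. By \eqref{o2} and \eqref{o3}, $xQ_{j+1}(y,z)\in\ell_{j+1}(U(L)L')$, so this operator maps $Y$ into $K_{j+1}$. Hence $Q_{j+1}(y,z)Y\subset V_j\subset K_j$, and $Y\subset K_{j+1}$ by the definition of $K_{j+1}$. This is $({\rm a}_{j+1})$.

Since $({\rm a}_0)$ is assumed, all $({\rm b}_j)$ hold. Linearizing $x^nD\in K_n$ gives $\hat L^nD\subset K_n$, and we apply $({\rm b}_{n-1}),\dots,({\rm b}_0)$ in turn.
\end{proof}

The next lemma rewrites an operator in the coordinate in which $x\partial$ is the unit vector field.

\begin{lemma}\label{coord}
Let $D\in W(\cF)$ be written as a linear combination of terms
$y_1^{(k_1)}\cdots y_d^{(k_d)}\partial^i$ with $y_1,\dots,y_d\in\cF$, and let $n\ge1$ be at least as large as every $d$ that occurs. Then, for each $x\in\cF$, the operator $x^nD$ is the same linear combination of the terms
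$$x^{n-d}\,\big((\ad x)^{k_1}y_1\big)\cdots\big((\ad x)^{k_d}y_d\big)\,(x\partial)^ix^2.$$
\end{lemma}

\begin{proof}
We may assume that $\hat x\ne0$. The domain $R=R(\cF)$ then embeds in $R[x^{-1}]$. If the latter is given the derivation $a\mapsto xa'$, then $y\mapsto y/x$ is a Lie homomorphism $\cF\to R[x^{-1}]$. So there is an algebra homomorphism $\kappa:R[\partial]\to R[x^{-1}][\partial]$ with $\kappa(y)=y/x$ and $\kappa(\partial)=x\partial$. From $x(y/x)'=[x,y]/x$ we get $\kappa(y^{(k)})=((\ad x)^ky)/x$. Since $\kappa(u\partial)=u\partial$ for $u\in\cF$, \eqref{span} shows that $D=\kappa(D)x^2$. Multiply by $x^n$ on the left.
\end{proof}

These lemmas yield the main result.

\begin{theorem}\label{main}
Let $L$ be a Lie algebra over a field of characteristic $0$, and let $M$ be an $L$-module with $Z_M(L')=\{0\}$. Then the biderivations $L\times L\to M$ are exactly the maps
$$\delta(x,y)=\gamma([x,y])+\psi(\hat x\hat y)$$
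with $\gamma\in\Hom_L(L',M)$ and $\psi\in\Hom_L(W(L),M)$. Both $\gamma$ and $\psi$ are determined by $\delta$.
\end{theorem}

\begin{proof}
Such a map is a biderivation, and its skew-symmetric and symmetric parts determine $\gamma$ and $\psi$. By Corollary \ref{skewc} it remains to treat a symmetric $\delta$. Write $L=\cF/\cI$, let $\psi:W(\cF)\to M$ be given by Theorem \ref{free}, and put $K=\ker\psi$. We form $W_j$ and $K_j$ for the Lie algebra $\cF$. We have to show that $K$ contains the kernel of the surjection $W(\cF)\to W(L)$.

For $j\ge1$ let $Y_j=\hat\cI W_{j-1}$, a submodule of $W_j$ by \eqref{o1}. We claim that $Y_j\subset K_j$. Let $r\in\cI$. The element $\omega(r,y,z)v_1v_2$ lies in $\hat\cI\hat\cF\subset K$ by \eqref{o5}, and $[u\partial,\omega(r,y,z)]$ is a sum of Wronskians with first argument in $\cI$. Induction on $k$ in \eqref{span} therefore gives $\omega(r,y,z)W_0\subset K$. Since $\cI$ annihilates $M$, \eqref{o4} now yields $Q_1(y,z)\,rW_0\subset K$. So $Y_1\subset K_1$. For $j\ge1$ we have $Y_{j+1}=\hat\cF Y_j$, so \eqref{o4} and \eqref{o2} give $Q_{j+1}(y,z)Y_{j+1}\subset Y_j$. The claim follows by induction.

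The algebra $R(L)$ is the quotient of $R(\cF)$ by the ideal generated by all $r^{(k)}$, $r\in\cI$. So if $D\in W(\cF)$ has image $0$ in $W(L)$, it can be written as in Lemma \ref{coord} with $y_1\in\cI$ in every term. Then $(\ad x)^{k_1}y_1\in\cI$, and that lemma shows that $x^nD\in Y_n\subset K_n$ for all $x\in\cF$. As $W(\cF)/K$ embeds in $M$, Lemma \ref{cancel} applies and gives $D\in K$.
\end{proof}

For perfect Lie algebras the universal homomorphism can be replaced by a concrete one.

\begin{theorem}\label{perfect}
Let $L$ be a perfect Lie algebra over a field of characteristic $0$, and let $Z_M(L)=\{0\}$. Let $\rho$ be a Lie homomorphism from $L$ to a differential algebra $A$ such that $\rho(x)=0$ implies $\hat x=0$; for instance, any embedding. Then every biderivation $L\times L\to M$ is uniquely of the form
$$\delta(x,y)=\gamma([x,y])+\psi\big(\rho(x)\rho(y)\big)$$
with $\gamma\in\Cent(M)$ and $\psi\in\Hom_L(W_\rho(L),M)$.
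\end{theorem}

\begin{proof}
Extend $\rho$ to a homomorphism $R(L)[\partial]\to A[\partial]$, and put $T_j=\hat L^j\cap\ker\rho$ for $j\ge1$. We first show that $\hat LT_j=0$. For this, let differential operators act on $R(L)$ by evaluation. By \eqref{o1}, \eqref{o2} and \eqref{o4}, $T_j$ is stable under $\ell_j(L)$, and $Q_{j+1}(y,z)$ maps $T_{j+1}$ into $T_j$.

By assumption $T_1=0$. Let $j\ge2$ and $\hat LT_{j-1}=0$. Then the operator \eqref{o3} annihilates $T_j$, and so does its cyclic sum $j(2j-1)\omega$. Hence $\ell_j(wx-(j-1)[x,w])$ annihilates $T_j$ for all $x,w\in L=L'$. Interchanging $x,w$ and subtracting, we see that $(2j-1)\ell_j([x,w])$ does too. So $xa'=jx'a$ for all $x\in L$ and $a\in T_j$. It follows that $j[x,y]a=xya'-yxa'=0$, that is, $\hat LT_j=0$.

Now let $D\in W(L)$ and $\rho(D)=0$. Apply Lemma \ref{coord} to a preimage of $D$ in some $W(\cF)$. We obtain $n$ and $k$ such that, for every $x\in L$,
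$$x^nD=\sum_{i=0}^kp_i(x\partial)^ix^2\quad\mbox{for some }p_i\in\hat L^n.$$
The coefficient of $\partial^k$ is $x^{k+2}p_k$. It lies in $T_{n+k+2}$, so $x^{k+3}p_k=0$. Left multiplication by $x^{k+3}$ thus removes the top term. Repeating this, we get $x^ND=0$ with $N=n+(k+1)(k+3)$. By Lemma \ref{cancel}, $D$ lies in the kernel of every homomorphism $W(L)\to M$. Such homomorphisms therefore factor through $W_\rho(L)$, and Theorem \ref{main} completes the proof.
\end{proof}

In the next two examples, $Z_M(L)=\{0\}$.

\begin{example}
Let $L=A$ be a differential algebra with $[A,A]=A$, such as $F[t]$, $F[t^{\pm1}]$ or $C^\infty(S^1)$, and let $\rho$ be the identity. Then $W_\rho(L)=A[\partial]$. So the symmetric biderivations are the maps $(a,b)\mapsto\psi(ab)$ with $\psi\in\Hom_L(A[\partial],M)$.

Likewise, all symmetric biderivations of $\mathfrak{sl}_2$ come from its embedding in $F[t]$ with basis $d_m=t^{m+1}$, $|m|\le1$. Taking for $\psi$ the evaluation of an operator at $t^{a+k-2}$ gives $\delta(d_m,d_n)=t^{a+m+n+k}$. This map and its composite with the de Rham differential are the two families found in \cite{BZ}. \qed
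\end{example}

\begin{example}
If $L$ is simple, then either $\hat L=0$ and every biderivation is $\gamma([x,y])$, or $L$ embeds in a differential algebra and any one embedding gives all biderivations. By Razmyslov's theorem \cite{R} (see also \cite{PR}), the second case occurs exactly when $L$ satisfies the standard Lie identity of degree $5$.

Next, let $L$ be perfect and finite dimensional, with $F$ algebraically closed. Then $\hat L$ is a finite dimensional perfect Lie algebra satisfying that identity. By \cite{ZS}, every such algebra is isomorphic to $\mathfrak{sl}_2\otimes C$ for a commutative unital algebra $C$ (possibly $0$). So Theorem \ref{perfect} applies to $\rho:L\to\mathfrak{sl}_2\otimes C\subset C[t]$, whatever the dimension of $M$. In particular, symmetric biderivations vanish unless $L$ maps onto $\mathfrak{sl}_2$. \qed
\end{example}

One might hope that, as in Theorem \ref{skew}, the condition $Z_M(L)=\{0\}$ suffices for symmetric biderivations to be of the form $\psi(\hat x\hat y)$. It does not.

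\begin{example}\label{exZ}
For $k\in\{3,6\}$ let $N_k$ have the basis $x,y_1,\dots,y_k$ with nonzero brackets $[x,y_i]=y_{i+1}$, $i<k$, and write $z_k$ for $y_k$. Let $h$ act on $N_k$ by $[h,x]=\frac1kx$ and $[h,y_i]=\frac iky_i$. Put $\tilde L=Fh\ltimes(N_3\oplus N_6)$. The element $\zeta=z_3-z_6$ spans an ideal. Let $L=\tilde L/F\zeta$, and let $z$ be the common image of $z_3$ and $z_6$.

We claim that $\hat z=0$. Fix $k$ and put $g=h'+\frac1k\in R(L)$. Then $hx'=gx$ and $hy_1'=gy_1$, so $gy_2=g(xy_1'-x'y_1)=0$. The elements annihilated by a power of $g$ form a differential ideal, which therefore contains $\hat z$. Thus $\hat z$ is annihilated by powers of both $h'+\frac13$ and $h'+\frac16$, and the claim follows.

We now construct a symmetric biderivation with $\delta(h,z)\ne0$. Let
$$H=\big(F[t^{\pm1}]\oplus F[t]\log t\big)/F[t],\qquad A_k=(F[t]\oplus H)\otimes F[\eta]/(\eta^k),$$
where $H^2=0$ and the derivation is $d/dt$. The class $\theta$ of $\log t$ satisfies $t\theta^{(i)}=-(i-1)\theta^{(i-1)}$ for $i\ge1$. Hence
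$$h\mapsto-t/k,\qquad x\mapsto\eta,\qquad y_i\mapsto\eta^{i-1}\theta^{(i-1)}$$
defines a homomorphism $\rho_k:\tilde L\to A_k$ vanishing on the other summand of $N_3\oplus N_6$. Let $\rho=(\rho_3,\rho_6):\tilde L\to A_3\times A_6$.

The element $n_k=\rho_k(h)\rho_k(z_k)$ of $W_\rho(\tilde L)$ is a nonzero multiple of $\eta^{k-1}t^{2-k}$, and $N_3\oplus N_6$ annihilates $F[h]\cdot n_k$. For $i\le k-3$ the operator $h^i\cdot n_k$ has order exactly $i$. Also $t^{k-2}n_k=0$ and $\partial^{k-2}t^{k-2}=\prod_{j=1}^{k-2}(t\partial+j)$. So the annihilator of $n_k$ in $F[h]$ is generated by $\prod_{j=1}^{k-2}(h-\frac jk)$. Both of these polynomials vanish at $\frac13$, so $n_3$ is not in the submodule $F[h]\cdot(n_3-n_6)$. Enlarge this to a submodule of $W_\rho(\tilde L)$ maximal among those not containing $n_3$. Let $M$ be the quotient, and let $\delta(u,v)$ be the class of $\rho(u)\rho(v)$.

We have $\delta(\zeta,\tilde L)=0$. Hence $\zeta\cdot\delta(u,v)=\delta([\zeta,u],v)+u\cdot\delta(\zeta,v)=0$, and so $\zeta\cdot M=0$. Thus $M$ and $\delta$ descend to $L$. Every nonzero submodule of $M$ contains the class of $n_3$, on which $h$ acts as $\frac13$. Therefore $Z_M(L)=\{0\}$. Finally, $\delta(h,z)\ne0$ although $\hat h\hat z=0$. \qed
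\end{example}

The assumption on the characteristic is needed as well, even when $L$ is perfect and $L$, $M$ are finite dimensional.

\begin{example}\label{exp}
Let ${\rm char}(F)=p\ge5$ and $A=F[t^{\pm1},\epsilon]/(\epsilon^2)$, with derivation $d/dt$. The Lie subalgebra $\tilde L=\langle1,t,t^2\rangle\oplus\epsilon A$ acts on $\tilde M=\langle1,t,\dots,t^p\rangle\oplus\epsilon A$ by $a\cdot m=am'$, and multiplication is a symmetric biderivation $\tilde L\times\tilde L\to\tilde M$. Put
$$I=\langle\epsilon t^i\mid i\le2\mbox{ or }i\ge2p\rangle,\qquad N=\langle\epsilon t^i\mid i\le p\mbox{ or }i\ge2p\rangle.$$
Since $(t^p)'=0$, we see that $I$ is an ideal of $\tilde L$, and that $N$ is a submodule containing $I\cdot\tilde M$ and all products of elements of $I$ and $\tilde L$. Let $L=\tilde L/I$, and let $e_r$ $(|r|\le1)$ and $v_i$ $(i\in\mathbb Z)$ be the classes of $t^{r+1}$ and $\epsilon t^{i+1}$. Then $[e_r,v_i]=(i-r)v_{i+r}$, and only finitely many $v_i$ are nonzero.

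The element $s(e_{-1},e_0,e_1)=e_{-1}e_1+e_1e_{-1}-2e_0^2$ acts on $L$ as $-4$, so $L$ is perfect. Hence the quotient $M$ of $\tilde M/N$ by its invariants has $Z_M(L)=\{0\}$. The induced biderivation satisfies $\delta(e_{-1},v_{p+1})\neq0$, because $\epsilon t^{p+2}$ is not invariant modulo $N$.

However, all $\hat v_i$ are $0$. Indeed, fix $i$ and put $a_r=e_rv_{i-r}-e_0v_i\in R(L)$. Relation \eqref{c} for the triples $(e_0,e_{\pm1},v_{i\mp1})$ and $(e_{-1},e_1,v_i)$ gives
$$(i-2)a_1=0,\qquad(i+2)a_{-1}=0,\qquad(i-1)a_{-1}=(i+1)a_1.$$
As $p\ge5$, it follows that $a_1=a_{-1}=0$. So $e_rv_j$ depends only on $r+j$. For $q\ne r$ and large $n$ we get $e_r^nv_j=e_q^nv_{j+n(r-q)}=0$. The Wronskian $\omega=\omega(e_{-1},e_0,e_1)$ lies in the ideal generated by the $e_r$, so a power of it annihilates $\hat v_j$. But \eqref{o5}, which is also valid in characteristic $p$, gives $\omega\hat v_j=2\hat v_j$. Hence $\hat v_j=0$, and $\delta$ is not of the form $\psi(\hat x\hat y)$. \qed
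\end{example}

We do not know whether Theorem \ref{main} holds in characteristic $3$.

\begin{thebibliography}{99}

\bibitem{BBO} I. Bajo, S. Benayadi, H. Oubba, Non-existence of symmetric biderivations on finite-dimensional perfect Lie algebras, arXiv:2503.13059.

\bibitem{BZ} M. Bre\v sar, K. Zhao, Biderivations and commuting linear maps on Lie algebras, \emph{J. Lie Theory} {\bf 28} (2018), 885--900; arXiv:1801.01109.

\bibitem{CYZ} Q. Chen, Y. Yao, K. Zhao, Biderivations of Lie algebras, arXiv:2406.06376.

\bibitem{DGL} M. Dilxat, S. Gao, D. Liu, Super-biderivations and post-Lie superalgebras on some Lie superalgebras, \emph{Acta Math. Sin.} {\bf 39} (2023), 1736--1754.

\bibitem{DPWZ} V. Dotsenko, A. Petukhov, H. Wang, B. Zhang, Lie and weak identities of polynomial vector fields on the line, arXiv:2612.49046.

\bibitem{DZ} A. Dzhumadil'daev, P. Zusmanovich, Commutative $2$-cocycles on Lie algebras, \emph{J. Algebra} {\bf 324} (2010), 732--748.

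\bibitem{LLZ} S. Liu, D. Liu, Y. Zhao, Symmetric biderivations on complex semisimple Lie algebras, arXiv:2407.05581.

\bibitem{PR} G. A. Pogudin, Yu. P. Razmyslov, Prime Lie algebras satisfying the standard Lie identity of degree 5, arXiv:1507.06675.

\bibitem{P} L. Poinsot, Wronskian envelope of a Lie algebra, \emph{Algebra} (2013), Article ID 341631.

\bibitem{R} Yu. P. Razmyslov, Simple Lie algebras satisfying the standard Lie identity of degree 5, \emph{Math. USSR-Izv.} {\bf 26} (1986), 553--590.

\bibitem{ZS} K. A. Zubrilin, A. Yu. Stepanov, On perfect finite-dimensional Lie algebras, satisfying standard Lie identity of degree 5, \emph{Fundam. Prikl. Mat.} {\bf 2} (1996), 125--131.

\end{thebibliography}

\end{document}
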